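\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,mathtools,url}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\any}{\,\cdot\,}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\G}{\mathit{G}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\dN}{d^\nabla}
\newcommand{\Hrel}{\sim_\cH}
\newcommand{\lxi}{\mathring{\xi}}
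\newcommand{\spa}[1]{\mathrm{span}(#1)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\setlist{nosep}

\begin{document}

\title{Short proofs for the shear construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The shear of Freibert and Swann is a version of the twist
  construction that is adapted to solvable groups.
  We give short, self-contained proofs of its main results.
  A fibre product shows that every solvable Lie algebra is an iterated
  shear of~$\bR^n$.
  The lifting theorem reduces to one identity for the symmetries of a
  one-form, and the duality theorem follows, under a weaker
  hypothesis, by applying the lifting theorem from the other side.
  We also obtain the classification of calibrated $\G_2$-structures on
  $(\mfh_3\oplus\bR^3)\rtimes\bR$ by solving a linear equation.
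\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Swann's twist construction~\cite{Sw} starts from an Abelian group
acting on a manifold~$M$, lifts the action to a principal bundle
$P\to M$ with connection~$\theta$, and divides $P$ by the lift.
For Lie algebras this is a central extension followed by a central
quotient, so repeated twists of $\bR^n$ remain nilpotent.
To reach solvable algebras, Freibert and Swann introduced the
\emph{shear}, first in rank one~\cite{FS1} and then in
general~\cite{FS}.
This is again a diagram $M\leftarrow P\to S$, but now the two
families of fibres are generated by flat vector bundles.

The principal claim of~\cite{FS} is that successive shears connect any
two solvable Lie algebras of equal dimension
\cite[Proposition~2.5]{FS}.
The general construction rests on two theorems: a criterion for the
lift to exist \cite[Theorem~3.5]{FS}, and the duality between $M$
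and~$S$ \cite[Theorem~3.14]{FS}.
The chief application classifies the calibrated $\G_2$-structures on
the algebras $(\mfh_3\oplus\bR^3)\rtimes\bR$
\cite[Corollary~4.8]{FS}.
We prove all four statements in full, taking only definitions
from~\cite{FS}.
We know of no proofs other than the original ones, and of their
predecessors for the twist and in rank one \cite{Sw,FS1}, so it is
with these that we compare.

In \S\ref{sec:leftinv} we show that two Abelian extensions of one Lie
algebra are shears of each other as soon as they have the same
dimension.
The total space is their fibre product.
As this is visibly a Lie algebra and the hypothesis is symmetric,
there is no cocycle condition to check, no quotient bracket to compute
and no inverse shear to construct.
The fibre product is the correspondence space of
$T$-duality~\cite{BEM}, and was used for such pairs of Lie algebras by
del Barco, Grama and Soriani \cite[\S3.2]{BGS}; what we add is that it
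is a shear total space.
Shears are described as changes of the bracket in
\cite[\S2]{FS1} for rank one, and in \cite[\S2]{FS2} when the initial
algebra is Abelian.

In \S\ref{sec:lift} we prove the lifting theorem.
We work in parallel frames, where a shear looks like a twist
\cite[Remark~3.7]{FS}, and we parametrise the lifts as in
\cite[Proposition~2.1]{Sw} and~\cite{FS}.
The bulk of both of those proofs consists of expanding the bracket of
two lifts into four terms and evaluating each one.
We replace this by the identity $\theta[V,W]=d\theta(V,W)$ for vector
fields preserving~$\theta$, which is familiar from contact geometry
and from Kostant's prequantisation~\cite{Ko}.

In \S\ref{sec:duality} we turn to duality.
The dual data are those of \cite[\S3.2]{Sw} and~\cite{FS}, and it is
noted in \cite[\S3.1]{FS} that the two families of vertical fields
commute and preserve $\ker\theta$.
The proof in~\cite{FS} goes on to compute the dual curvature and to
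verify the axioms for shear data one at a time.
We observe instead that these axioms are the \emph{necessary}
conditions in the lifting theorem over~$S$, so they need no
verification.

Finally, \S\ref{sec:G2} treats calibrated $\G_2$-structures.
In~\cite{FS} the classification requires an analysis of shears of
almost Abelian algebras \cite[Propositions 4.2 and~4.6]{FS}, a second
family of shears in the opposite direction, and duality.
We use only the standard reduction to six dimensions,
cf.~\cite{Fr,FSa}, which leaves an inhomogeneous linear equation for a
derivation.

\section{Left-invariant constructions}
\label{sec:leftinv}

\subsection{A review of the Lie algebra shear}

All Lie algebras are real and finite-dimensional.
Let $\mfg$ be a Lie algebra and let $\mfa_G$, $\mfa_P$ be Abelian Lie
algebras of equal dimension.
Given $\omega\in\Lambda^2\mfg^*\otimes\mfa_P$ and
$\eta\in\mfg^*\otimes\gl(\mfa_P)$, consider the vector space
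$\mfp=\mfg\oplus\mfa_P$, with inclusions $X\mapsto\tilde X$ and
$Z\mapsto\rho Z$ of the summands, and put
\begin{equation}
  \label{eq:extension}
  [\tilde X,\tilde Y]=\widetilde{[X,Y]_\mfg}-\rho\,\omega(X,Y),\qquad
  [\tilde X,\rho Z]=\rho\,\eta(X)Z,\qquad
  [\rho Z,\rho W]=0.
\end{equation}
The Jacobi identity for this bracket says exactly that $\eta$ is a
representation and that $d\omega=-\eta\wedge\omega$.
For an injective homomorphism $\xi\colon\mfa_G\to\mfg$ and an
isomorphism $a\colon\mfa_G\to\mfa_P$, set
\begin{equation*}
  \lxi Z=\widetilde{\xi Z}+\rho\,aZ,\qquad
  \gamma(X)Z=a^{-1}\bigl(\omega(\xi Z,X)+\eta(X)aZ\bigr).
\end{equation*}

\begin{definition}[{\cite[Definition~2.4]{FS}}]
  \label{def:LA}
  Suppose that $\mfp$ is a Lie algebra, that $\lxi(\mfa_G)$ is an
  Abelian ideal of~$\mfp$, and that for all $X\in\mfg$ and
  $Z,W\in\mfa_G$
  \begin{equation}
    \label{eq:LA-conditions}
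    \gamma(\xi Z)W=\gamma(\xi W)Z,\qquad
    \omega(\xi Z,\xi W)=0,\qquad
    \xi\gamma(X)Z=[X,\xi Z]_\mfg.
  \end{equation}
  Then $\mfp/\lxi(\mfa_G)$, or any algebra isomorphic to it, is a
  \emph{shear} of~$\mfg$.
\end{definition}

In~\cite{FS}, $\gamma$ is viewed as a left-invariant
connection~$\nabla$, and the three conditions are that $(\xi,\nabla)$
is torsion-free, that $\xi^*\omega=0$, and that
$\cL^\nabla_\xi\alpha=0$ for all $\alpha\in\mfg^*$; see
\S\ref{sec:lift} for this notation.
Evaluating them on constant sections gives~\eqref{eq:LA-conditions}.
The requirement on $\lxi(\mfa_G)$ is in fact equivalent
to~\eqref{eq:LA-conditions} \cite[Lemma~2.2]{FS}, but we do not use
this, as we shall check both.

\subsection{Shears from fibre products}

\begin{lemma}
  \label{lem:fibre}
  Let $\mfg$ and $\mfh$ be Lie algebras of the same dimension.
  If $\mfg/\mfa\cong\mfh/\mfb$ for some Abelian ideals $\mfa$
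  and~$\mfb$, then $\mfg$ and $\mfh$ are shears of each other.
\end{lemma}

\begin{proof}
  By symmetry, it suffices to shear $\mfg$ to~$\mfh$.
  As $\dim\mfa=\dim\mfb$, the isomorphism of quotients lifts to a
  linear isomorphism $\mfg\to\mfh$ taking $\mfa$ to~$\mfb$.
  So we have one vector space with two brackets, $\mfa$~is an Abelian
  ideal for both, and
  \begin{equation*}
    \omega\coloneqq[\any,\any]_\mfg-[\any,\any]_\mfh
  \end{equation*}
  has values in~$\mfa$.
  The fibre product $\mfp=\{\,(X,X')\mid X'-X\in\mfa\,\}$ is a
  subalgebra of the direct sum $\mfg\oplus\mfh$.
  With $\tilde X=(X,X)$ and $\rho Z=(0,Z)$, its bracket
  is~\eqref{eq:extension} for $\mfa_P=\mfa$ and $\eta(X)Z=[X,Z]_\mfh$.

  Take $\mfa_G=\mfa$, let $\xi$ be the inclusion and let $a=-\id$.
  Then $\lxi Z=(Z,0)$, so $\lxi(\mfa)$ is Abelian and is the kernel of
  the surjective projection $\mfp\to\mfh$.
  Moreover, $\gamma(X)Z=\omega(X,Z)+[X,Z]_\mfh=[X,Z]_\mfg$.
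  This is the third equation of~\eqref{eq:LA-conditions}, and the
  other two hold because both brackets vanish on $\mfa\times\mfa$.
\end{proof}

\begin{theorem}
  \label{th:solvable}
  An $r$-step solvable Lie algebra $\mfg$ of dimension~$n$ is obtained
  from $\bR^n$ by $r-1$ shears, and conversely.
  Hence successive shears lead from any solvable Lie algebra to any
  other of the same dimension.
\end{theorem}

\begin{proof}
  Let $\mfg=\mfg^{(0)}\supset\dots\supset\mfg^{(r)}=\{0\}$ be the
  derived series and put
  \begin{equation*}
    \mfg_k=(\mfg/\mfg^{(k)})\oplus\bR^{\dim\mfg^{(k)}}.
  \end{equation*}
  Then $\mfg_1\cong\bR^n$ and $\mfg_r=\mfg$.
  Both $\mfg_k$ and $\mfg_{k+1}$ have dimension~$n$ and map onto
  $\mfg/\mfg^{(k)}$ with Abelian kernel, so Lemma~\ref{lem:fibre}
  applies to them.
\end{proof}

\begin{remark}
  Lemma~\ref{lem:fibre} accounts for all pairs related by a shear: in
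  Definition~\ref{def:LA}, both $\mfg$ and its shear map onto
  $\mfp/(\rho\,\mfa_P+\lxi\,\mfa_G)$ with Abelian kernel.
  Thus a shear changes the step length by at most one, and the number
  $r-1$ is optimal.
\end{remark}

\section{The shear}

\subsection{Lifting bundle morphisms}
\label{sec:lift}

Let $E$ and $F$ be flat vector bundles of rank~$k$ over~$M$.
We write $\nabla$ for their connections and for all induced ones.
A bundle morphism $\xi\colon E\to TM$ is \emph{torsion-free} if
\begin{equation}
  \label{eq:torsion}
  \xi(\nabla_{\xi e}e'-\nabla_{\xi e'}e)=[\xi e,\xi e']
\end{equation}
for all sections $e,e'$ of~$E$.
It acts on bundle-valued forms by
$\cL^\nabla_\xi\beta=\dN(\xi\hook\beta)+\xi\hook\dN\beta$.
Fix such a~$\xi$ and a form $\omega\in\Omega^2(M,F)$ with
$\dN\omega=0$.

When we call a manifold a leaf space we mean, as usual, that the
projection to it is a surjective submersion whose fibres are the
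leaves.
In particular, the fibres are connected.

\begin{definition}[{\cite[\S3.1]{FS}}]
  Let $\pi\colon P\to M$ present $M$ as the leaf space of a
  $k$-dimensional foliation.
  We call $(P,\theta,\rho)$ a \emph{shear total space} for~$\omega$ if
  $\theta\in\Omega^1(P,\pi^*F)$ and the bundle morphism
  $\rho\colon\pi^*F\to TP$ satisfy
  \begin{equation*}
    \theta\circ\rho=\id,\qquad d\pi\circ\rho=0,\qquad
    \dN\theta=\pi^*\omega.
  \end{equation*}
  A \emph{lift} of $\xi$ is then a torsion-free bundle morphism
  $\lxi\colon\pi^*E\to TP$ that covers~$\xi$ and has
  $\cL^\nabla_{\lxi}\theta=0$.
\end{definition}

Put $\cH=\ker\theta$.
Then $TP=\cH\oplus\rho(\pi^*F)$, and a tangent vector of~$P$ is
determined by its images under $d\pi$ and~$\theta$.
We write $\tilde\xi\colon\pi^*E\to\cH$ for the horizontal morphism
covering~$\xi$.

In a local parallel frame, $\theta$ and $\omega$ are $\bR^k$-valued
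forms and $\dN$ is~$d$.
We say that a vector field $V$ \emph{preserves}~$\theta$ if
$\cL_V\theta=0$ in such frames.
The two conditions on a lift now have the following meaning.
\begin{itemize}
\item A morphism is torsion-free if and only if it takes local
  parallel sections to commuting vector fields, since the difference
  of the two sides of~\eqref{eq:torsion} is tensorial.
\item $\cL^\nabla_{\lxi}\theta=0$ if and only if $\lxi e$
  preserves~$\theta$ for every local parallel section~$e$, by Cartan's
  formula.
\end{itemize}

\begin{lemma}
  \label{lem:bracket}
  Let $V$ and $W$ be local vector fields on~$P$ that preserve~$\theta$
  and project to $X$ and~$Y$.
  Then $[V,W]=0$ if and only if $[X,Y]=0$ and $\omega(X,Y)=0$.
\end{lemma}

\begin{proof}
  The bracket $[V,W]$ projects to $[X,Y]$.  From
  \begin{equation*}
    0=(\cL_V\theta)(W)=V(\theta W)-\theta[V,W],\qquad
    0=(\cL_W\theta)(V)=V(\theta W)-d\theta(V,W)
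  \end{equation*}
  we get $\theta[V,W]=d\theta(V,W)=\pi^*(\omega(X,Y))$.
\end{proof}

\begin{theorem}
  \label{th:lift}
  The morphism $\xi$ has a lift to the shear total space
  $(P,\theta,\rho)$ if and only if $\cL^\nabla_\xi\omega=0$, the form
  $\xi\hook\omega$ is $\dN$-exact and $\xi^*\omega=0$.
  In that case the lifts are precisely the maps
  \begin{equation}
    \label{eq:lifts}
    \lxi=\tilde\xi+\rho\circ\pi^*a,\qquad
    \text{with $a\colon E\to F$ and $\dN a=-\xi\hook\omega$.}
  \end{equation}
\end{theorem}

\begin{proof}
  The morphisms covering $\xi$ are the maps
  $\lxi=\tilde\xi+\rho\circ\mathring a$ with
  $\mathring a\colon\pi^*E\to\pi^*F$, and they satisfy
  \begin{equation*}
    \cL^\nabla_{\lxi}\theta=\dN\mathring a+\pi^*(\xi\hook\omega).
  \end{equation*}
  If this vanishes, then the matrix of $\mathring a$ in parallel
  frames of $E$ and~$F$ is constant on the fibres of~$\pi$, so
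  $\mathring a$ is a pull-back.
  Thus $\cL^\nabla_{\lxi}\theta=0$ holds exactly for the
  maps~\eqref{eq:lifts}.
  These exist if and only if $\xi\hook\omega$ is $\dN$-exact, and then
  $\cL^\nabla_\xi\omega=\dN(\xi\hook\omega)=0$.

  For such a map and parallel $e,e'$, the fields $\lxi e$, $\lxi e'$
  preserve~$\theta$ and project to the commuting fields
  $\xi e$,~$\xi e'$.
  By Lemma~\ref{lem:bracket}, $\lxi$ is torsion-free if and only if
  $\xi^*\omega=0$.
\end{proof}

\begin{definition}[{\cite[Definition~3.6]{FS}}]
  With $\xi$ torsion-free and $\dN\omega=0$, a triple $(\xi,a,\omega)$
  is \emph{shear data} if $a\colon E\to F$ is invertible,
  $\dN a=-\xi\hook\omega$ and $\xi^*\omega=0$.
  The image of the lift~\eqref{eq:lifts} is then an integrable
  complement to~$\cH$.
  If its leaf space $S$ is a manifold, we call $S$ the \emph{shear}
  of~$M$ and write $\pi_S\colon P\to S$ for the projection.
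\end{definition}

\subsection{Duality}
\label{sec:duality}

We first move the flat bundles from $P$ to~$S$, using a standard
continuation argument.

\begin{lemma}
  \label{lem:descent}
  A flat bundle $A\to P$ with trivial holonomy along each fibre
  of~$\pi_S$ is the pull-back of a flat bundle over~$S$.
\end{lemma}

\begin{proof}
  It is enough to cover $S$ by open sets~$U$ such that $A$ has a
  parallel frame over $\pi_S^{-1}(U)$, for then the transition
  matrices are locally constant and descend to~$S$.
  Take a section $s$ of~$\pi_S$ over a ball~$U$ and a parallel frame
  of~$s^*A$.
  Parallel transport in the fibres extends this to a pointwise
  frame~$u$ over $\pi_S^{-1}(U)$.
  In a product chart for~$\pi_S$, the matrix of $u$ relative to a
  parallel frame depends only on the base variable.
  So the property `$u$ is smooth and parallel near~$p$' is locally
  constant as $p$ moves in a fibre.
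  It holds on $s(U)$, because $u\circ s$ is parallel, and hence it
  holds everywhere.
\end{proof}

Bundle-valued forms on $M$ and~$S$ are \emph{$\cH$-related},
written~$\Hrel$, if their pull-backs agree on~$\cH$.
Morphisms into $TM$ and $TS$ are $\cH$-related if the horizontal
morphisms covering them agree.

\begin{theorem}
  \label{th:duality}
  Let $S$ be the shear of~$M$ determined by shear data
  $(\xi,a,\omega)$ and a total space $(P,\theta,\rho)$.
  Assume that $\pi^*E$ and $\pi^*F$ have trivial holonomy along each
  fibre of~$\pi_S$.
  Then $S$ carries flat bundles $E_S$, $F_S$ and shear data
  $(\xi_S,a_S,\omega_S)$ with the following properties:
  \begin{enumerate}[\upshape(a)]
  \item\label{it:bundles} $\pi_S^*E_S\cong\pi^*F$ and
    $\pi_S^*F_S\cong\pi^*E$ as flat bundles;
  \item\label{it:related} $a^{-1}\Hrel a_S$,
    $a^{-1}\omega\Hrel\omega_S$ and $-\xi\circ a^{-1}\Hrel\xi_S$;
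  \item\label{it:back} for $\theta_S=(\pi^*a^{-1})\theta$, the triple
    $(P,\theta_S,\lxi)$ is a shear total space for~$\omega_S$, and the
    resulting shear of~$S$ is~$M$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Lemma~\ref{lem:descent} gives~\ref{it:bundles}.
  Let $e$ and $f$ range over local parallel sections of $\pi^*E$
  and~$\pi^*F$.
  The fields $\lxi e$ preserve~$\theta$.
  So do the fields $\rho f$, since $\theta(\rho f)$ is constant and
  $\rho f\hook\pi^*\omega=0$.
  Locally they project to $\xi e$ and~$0$, so by
  Lemma~\ref{lem:bracket},
  \begin{equation}
    \label{eq:symmetric}
    \text{all the fields $\lxi e$ and $\rho f$ commute with each other
    and preserve $\cH$.}
  \end{equation}
  The form $\theta_S$ is determined by $\theta_S|_\cH=0$ and
  $\theta_S(\lxi e)=e$, so these fields preserve $\theta_S$ too.

  Now take $e$ and $f$ to be pulled back from open sets of~$S$.
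  The $\lxi e$ span $\ker d\pi_S$, and Cartan's formula gives
  $\lxi e\hook d\theta_S=0$.
  So the closed form $\dN\theta_S$ is the pull-back of a $\dN$-closed
  $\omega_S\in\Omega^2(S,F_S)$, for which $(P,\theta_S,\lxi)$ is a
  shear total space.
  By~\eqref{eq:symmetric}, the $\rho f$ project to commuting vector
  fields on~$S$.
  Thus $\rho$ covers a torsion-free morphism $\xi_S\colon E_S\to TS$.
  As the $\rho f$ commute and preserve~$\theta_S$, the map $\rho$ is a
  lift of~$\xi_S$.

  Theorem~\ref{th:lift}, applied over~$S$, therefore says that
  $\xi_S^*\omega_S=0$ and that
  \begin{equation}
    \label{eq:dual-lift}
    \rho=\tilde\xi_S+\lxi\circ\pi_S^*a_S,\qquad
    \text{with $\dN a_S=-\xi_S\hook\omega_S$.}
  \end{equation}
  Applying $\theta_S$ gives $\pi_S^*a_S=\pi^*a^{-1}$.
  Hence $(\xi_S,a_S,\omega_S)$ is shear data, and its shear is the
  leaf space of $\rho(\pi^*F)$, which is~$M$.
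  For the rest of~\ref{it:related}, insert \eqref{eq:lifts}
  into~\eqref{eq:dual-lift} to get
  $\tilde\xi_S=-\tilde\xi\circ\pi^*a^{-1}$, and note that
  $\dN\theta_S=(\pi^*a^{-1})\dN\theta$ on~$\cH$.
\end{proof}

\begin{remark}
  In \cite[Theorem~3.14]{FS}, the bundles $\pi^*E$ and $\pi^*F$ are
  assumed to have parallel frames on a neighbourhood of each fibre
  of~$\pi_S$.
  We ask for these only along the fibre itself, which is also
  necessary for~\ref{it:bundles}.
  By Lemma~\ref{lem:descent}, the two hypotheses turn out to be
  equivalent.
\end{remark}

\section{Calibrated $\G_2$-structures}
\label{sec:G2}

Let $\mfg$ be a seven-dimensional Lie algebra with an ideal
$\mfu\cong\mfh_3\oplus\bR^3$, where $\mfh_3$ is the Heisenberg
algebra, and let $\varphi\in\Lambda^3\mfg^*$ be a $\G_2$-structure
with metric~$g$.
It is \emph{calibrated} if $d\varphi=0$.
Choose a unit vector $X\perp\mfu$ and put $h=\ad(X)|_\mfu$.
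There is an orthonormal basis $e_1,\dots,e_6,e_7=X$ in which
\begin{equation*}
  \varphi=\sigma\wedge e^7+\rho,\qquad
  \sigma=e^{12}+e^{34}+e^{56},\qquad
  \rho=e^{135}-e^{146}-e^{236}-e^{245};
\end{equation*}
from now on $\rho$ denotes this three-form.
Define $J$ on~$\mfu$ by $\sigma=g(\any,J\any)$, so that $\rho$ is the
real part of a complex volume form on $(\mfu,J)$.
An endomorphism $f$ of~$\mfu$ acts on $\Lambda\mfu^*$ as the
derivation with $f.\alpha=-\alpha\circ f$ on one-forms.
We use the standard fact that $\sL(\mfu,\rho)=\{\,f\mid f.\rho=0\,\}$
consists of the $J$-linear maps of complex trace zero~\cite{Hi}.
Write $\mfz$ for the four-dimensional centre of~$\mfu$ and set
\begin{equation*}
  U_1=[\mfu,\mfu]\oplus J[\mfu,\mfu],\qquad
  U_2=U_1^\perp\cap\mfz,\qquad U_3=\mfz^\perp\cap\mfu.
\end{equation*}

\begin{theorem}
  \label{th:G2}
  The structure $\varphi$ is calibrated exactly when
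  $J[\mfu,\mfu]\subset\mfz$ and one of the following holds.
  \begin{enumerate}[\upshape(i)]
  \item\label{it:complex} $J\mfz=\mfz$, and on
    $U_1\oplus U_2\oplus U_3$ we have
    \begin{equation*}
      h=\begin{pmatrix}
        -2\lambda&h_{12}&h_{13}\\
        0&3\lambda+\mu J&h_{23}+D\\
        0&0&-\lambda-\mu J
      \end{pmatrix},
    \end{equation*}
    where $\lambda,\mu\in\bR$, the $h_{ij}$ are $J$-linear and, for
    non-zero $Z\in U_3$,
    \begin{equation*}
      DZ=-\frac{\norm{[Z,JZ]}^2}{2\norm{\rho([Z,JZ],Z,\any)}^2}\,
      \rho([Z,JZ],Z,\any)^\sharp.
    \end{equation*}
  \item\label{it:real} $J\mfz\neq\mfz$, the form $\rho$ vanishes on
    $[\mfu,\mfu]\wedge\Lambda^2\mfz$, and on
    $[\mfu,\mfu]\oplus J[\mfu,\mfu]\oplus U_2\oplus JU_2$ we have
    \begin{equation*}
      h=D+h_1,\qquad D=\diag(-2\lambda,-6\lambda,3\lambda,-\lambda),
    \end{equation*}
    where $h_1\in\sL(\mfu,\rho)$ kills $U_1$ and preserves~$\mfz$, and
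    $\lambda$ is given by
    $-8\lambda\rho(Z_1,Z_2,\any)^\sharp=J[JZ_1,JZ_2]$ for any basis
    $Z_1,Z_2$ of~$U_2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Write the bracket of $\mfu$ as $[A,B]=-\beta(A,B)Y$, with $Y\in\mfz$
  a unit vector and $\beta$ a volume form on $\mfu/\mfz$.
  An endomorphism $f$ of~$\mfu$ is then a derivation if and only if
  \begin{equation}
    \label{eq:derivation}
    f(\mfz)\subset\mfz\quad\text{and}\quad
    fY=\tr(f|_{\mfu/\mfz})\,Y.
  \end{equation}
  We have $de^7=0$ and $d\psi=\beta\wedge(Y\hook\psi)+e^7\wedge h.\psi$
  for $\psi\in\Lambda\mfu^*$, as one sees on one-forms.
  So $d\varphi=0$ is equivalent to
  \begin{equation}
    \label{eq:closed}
    \beta\wedge(Y\hook\rho)=0,\qquad
    h.\rho=\beta\wedge(Y\hook\sigma).
  \end{equation}
  The first equation says that $\mfz$ is isotropic for $Y\hook\rho$.
  This two-form has rank four and kernel~$U_1$, so $\mfz$ is then
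  maximal isotropic and contains~$JY$.
  If $J\mfz=\mfz$, the first equation is automatic, as $\mfz$ has
  complex dimension two.
  Both sides of the claimed equivalence thus imply this equation, and
  we assume it.
  In each case it remains to show that $D$ is a derivation solving the
  second equation, and to find the derivations in $\sL(\mfu,\rho)$.

  \ref{it:complex} Acting by $\mathit{SU}(3)$, we may take $Y=e_1$,
  $\mfz=\spa{e_1,\dots,e_4}$ and $\beta=b\,e^{56}$.
  For $Z\in U_3$ we have $[Z,JZ]=b\norm{Z}^2e_1$ and
  $\norm{\rho(e_1,Z,\any)}=\norm{Z}$, so
  $DZ=-\tfrac b2\rho(e_1,Z,\any)^\sharp$.
  That is, $De_5=\tfrac b2e_3$ and $De_6=-\tfrac b2e_4$.
  Extended by zero on~$\mfz$, the map $D$
  satisfies~\eqref{eq:derivation} and
  $D.\rho=b\,e^{256}=\beta\wedge(Y\hook\sigma)$.

  An element of $\sL(\mfu,\rho)$ satisfies~\eqref{eq:derivation}
  exactly when it is upper triangular on $U_1\oplus U_2\oplus U_3$
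  with complex diagonal entries obeying $c_1=2\operatorname{Re}c_3$.
  As $c_1+c_2+c_3=0$, writing $c_3=-\lambda-\mu J$ gives the stated
  matrix.

  \ref{it:real} The plane $U_2$ is not $J$-invariant, so
  $Y,JY,Z_1,Z_2,JZ_1,JZ_2$ is a basis of~$\mfu$.
  Let $y,y',z_1,z_2,z_1',z_2'$ be the dual basis.
  Since $\rho(Y,Z_1,Z_2)=0$, the form $\rho$ is a real multiple of the
  imaginary part of $(y+iy')(z_1+iz_1')(z_2+iz_2')$, where we omit the
  wedges.  So
  \begin{equation*}
    \rho=m\,(y'z_1z_2+yz_1'z_2+yz_1z_2'-y'z_1'z_2'),\qquad
    \beta=b\,z_1'z_2',\qquad Y\hook\sigma=-y',
  \end{equation*}
  with $m\neq0$, and the equation for $\lambda$ reads $8\lambda m=b$.
  The map $D$ satisfies~\eqref{eq:derivation}.
  It kills the first three terms of~$\rho$ and multiplies the last
  by~$8\lambda$, so $D.\rho=-b\,y'z_1'z_2'=\beta\wedge(Y\hook\sigma)$.

  Finally, suppose $f\in\sL(\mfu,\rho)$ preserves~$\mfz$ and has
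  $fY=cY$ with $c\in\bR$.
  Then $\mfu/U_1$ is the complexification of $\mfz/U_1$, so $f$ has
  trace $-c$ on $\mfz/U_1$.
  As $J$ induces an isomorphism $\mfz/U_1\to\mfu/\mfz$ commuting
  with~$f$, the trace on $\mfu/\mfz$ is also~$-c$.
  Hence \eqref{eq:derivation} holds if and only if $c=0$, that is, if
  and only if $f$ kills~$U_1$.
\end{proof}

\end{document}
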